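\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fa{\mathfrak a}
\def\fl{\mathfrak l}
\def\fs{\mathfrak s}
\def\kb{\bar k}
\def\oo{\mathcal O}
\def\cc{\mathcal C}
\def\Dt{\widetilde{\mathcal D}}
\def\Ut{\widetilde U}
\def\gt{\widetilde{\mathfrak g}}
\def\Gad{G_{\mathrm{ad}}}
\def\Gb{\overline G}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\dv{\operatorname{div}}
\def\cyc{\operatorname{cyc}}
\def\pf{\noindent\textit{Proof. }}
\def\endpf{\hfill$\square$\bigskip}

\begin{document}

\title[Forms of semisimple Lie algebras and enveloping algebras]
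{Recovering the Form of a Semisimple Lie Algebra from its Enveloping Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B35, 20G15, 16W20, 14M27}

\begin{abstract}
We attach to an automorphism of a semisimple enveloping algebra a
leading term, which is a point of the wonderful compactification of the
adjoint group over a rational function field. The construction is
canonical and therefore compatible with Galois descent. It follows that
over any field of characteristic zero the enveloping algebra, as an
associative algebra, distinguishes the forms of a semisimple Lie algebra.
More generally it determines the Levi factor of any finite dimensional
Lie algebra over that field.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove that the enveloping algebra of a semisimple Lie
algebra remembers which form of that Lie algebra it came from. Let $k$ be
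any field of characteristic zero and let $\g$, $\g'$ be semisimple Lie
algebras over $k$. We show (Theorem \ref{thm:main}) that
\[
 U(\g)\cong U(\g')\ \text{ as associative $k$-algebras}
 \quad\Longrightarrow\quad \g\cong\g'\ \text{ over $k$},
\]
and that the second isomorphism can be chosen to agree with the first on
the centre of $U(\g)$. Thus the enveloping algebra separates the real
forms of a complex semisimple Lie algebra, and the forms of $E_8$ over any
such $k$. We deduce that the enveloping algebra of an arbitrary finite
dimensional Lie algebra determines its Levi factor over $k$ (Corollary
\ref{cor:levi}). We do not treat the radical.

Over an algebraically closed field the statement concerns only the Dynkin
diagram, which can be read off from the centre and the finite dimensional
representations. Over a general field these invariants are too weak. All
forms of $G_2$, $F_4$ or $E_8$, for instance, give the same centre and the
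same finite dimensional quotients of $U(\g)$.

The difficulty is that an isomorphism $\phi$ of enveloping algebras need
not preserve the filtrations, and has no evident linear part. A Poisson
isomorphism $S(\g)\to S(\g')$ can be differentiated at the origin, but the
augmentation ideal of $U(\g)$ equals its own square. Nor can one easily
argue by generators, since already $U(\mathfrak{sl}_2)$ has wild
automorphisms \cite{Jo}.

We therefore look at $\phi$ at infinity. For each representation $V$ we
produce from $\phi$ a matrix in $\End(V)$ with entries in a skew field,
and take its leading term. These leading terms are singular when $\phi$ is
not linear. They are nevertheless compatible with tensor products, so they
define a point of the wonderful compactification of the adjoint group.
This is enough, because a torsor under an adjoint group is trivial as soon
as its wonderful compactification has a rational point.

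The question whether $U(\g)$ determines $\g$ appears in Bergman
\cite[p.~187]{Be}. Campos, Petersen, Robert-Nicoud and Wierstra answered
it for nilpotent Lie algebras in characteristic zero \cite{CPRW}. For
complex semisimple Lie algebras the answer follows from the work of Alev
and Polo \cite{AP}. Malcolmson settled the forms of $\mathfrak{sl}_2$
\cite{Ma}, and Chun, Kajiwara and Lee extended this to all Lie algebras of
dimension three \cite{CKL}. We know of no general result in the literature
for forms of higher rank. Tikaradze \cite{Ti}, following Belov-Kanel and
Kontsevich \cite{BK}, extracts a linear part of $\phi$ by reducing modulo
large primes. Such reductions do not separate, for example, the compact
and the split form of $G_2$ over $\mathbb Q$. Our use of traces on $K_0$
goes back to Hodges, Holland, Perets and Polo (see \cite{Po}). The shifted
product formula of Section \ref{sec:tensor} is of the kind familiar from
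dynamical twists and dynamical Weyl groups \cite{EV}.

Section 2 collects what we need about differential operators on the flag
variety and derives two identities for the translation bimodules. Section
3 constructs the leading term over $\kb$. Section 4 carries out the Galois
descent. Section 5 shows that the leading term is invertible only for
linear automorphisms.

The heart of the argument is Section \ref{sec:exist}. There we find a
normalization of our matrices which is invariant under the Weyl group and
unique up to scalars. Invariance puts the leading term over a rational
field, and uniqueness allows it to descend to $k$.

\section{Preliminaries}

\subsection{Conventions and Definitions}

In Sections 2 and 3 we work over an algebraic closure $\kb$ of $k$. Let
$\g$ be semisimple, with simply connected group $G$, adjoint group $\Gad$,
flag variety $X$, abstract Cartan algebra $\h$ and Weyl group $W$. We
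write $\Lambda\supset\Lambda_r$ for the weight and root lattices,
$\alpha_i$, $s_i$, $\omega_i$ for the simple roots, simple reflections and
fundamental weights, and $\rho=\sum\omega_i$. The $G$-equivariant line
bundles $\oo(\mu)$ on $X$ are indexed so that, for dominant $\mu$,
$\Gamma(X,\oo(\mu))$ is the simple module $V_\mu$ of highest weight $\mu$.

Let $S=\kb[\h^*]$, let $\kappa$ be its fraction field, and let $\lambda$
denote the variable point of $\h^*$. The centre $Z$ of $U=U(\g)$ is
identified with $S^W$ in such a way that $z$ acts on $V_\mu$ by
$z(\mu+\rho)$. The Casimir element is $\Omega=|\lambda|^2-|\rho|^2$. Put
\[
 \Delta(\lambda)=\prod_{\alpha>0}
 \frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},
 \qquad \Ut=U\otimes_ZS,\qquad A=U\otimes_Z\kappa,\qquad
 Y=\g^*\times_{\h^*/W}\h^* .
\]
We filter $\Ut$ by giving $\g$ and $\h$ degree one. Let $\gt\to X$ be the
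Grothendieck--Springer vector bundle. The following facts are standard.

\begin{fact}[\cite{Ko,Di,CG}]\label{fact:Y}
$U$ is free over $Z$, $U=Z\oplus[U,U]$, and $U\otimes_Zk'$ is a domain for
every homomorphism from $Z$ to a field $k'$. We have $\gr\Ut=\kb[Y]$. The
variety $Y$ is irreducible and normal, and $Y\to\h^*$ is flat with
geometrically integral fibres. The map $\gt\to Y$ is proper, and is an
isomorphism outside closed subsets of codimension at least two on both
sides. In particular $\mathrm{Cl}(Y)\cong\Lambda$ is torsion free. The
units of $\kb[Y]$ are constant.
\end{fact}

Let $F$ be the skew field of fractions of $\Ut$. The filtration degree
extends to $F^\times$, and each $f\in F^\times$ has a \emph{symbol}
$\sigma(f)$, a rational function on $Y$ homogeneous of degree $\deg f$.
Symbols are multiplicative, and every nonzero homogeneous rational
function is a symbol. The degree of a matrix over $F$ is the largest
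degree of its entries. The group $W$ acts on $F$ through $S$, fixing $U$
and preserving degrees.

We identify a big cell of $X$ with a maximal unipotent subgroup $N$, and
choose $N$-invariant sections $e_\mu$ of $\oo(\mu)$ on it, with $e_0=1$
and $e_\mu e_\nu=e_{\mu+\nu}$.

\begin{fact}[\cite{BB,GK,Co}]\label{fact:D}
The universal sheaf $\Dt$ of twisted differential operators on $X$ is a
filtered sheaf of $S$-algebras, flat over $\oo_X$, which specializes at
integral $\lambda$ to the differential operators on $\oo(\lambda-\rho)$.
The sheaf $\gr\Dt$ consists of the functions on $\gt$, and
$\Gamma(X,\Dt)=\Ut$ as filtered algebras. On the big cell
$\Dt(N)=D(N)\otimes S$, where $D(N)$ is the Weyl algebra of differential
operators on $N$. The skew field of fractions of this ring is again $F$,
and so the centre of $F$ is $\kappa$.
\end{fact}

Thus $\kb(X)\subset F$, in degree zero. Write $\xi^\lambda(x)$ for the
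image of $x\in\g$ in $D(N)\otimes S$. It is an affine function of
$\lambda$. Let $\tau_\mu$ be the automorphism of $F$ which fixes $D(N)$
and substitutes $\lambda+\mu$ for $\lambda$. It changes neither degrees
nor symbols.

\begin{fact}[\cite{BGG}]\label{fact:BGG}
Let $\partial_i\in D(N)$ be the vector field of right translation by the
$i$th simple root subgroup. Then $\ad\partial_i$ is locally nilpotent. At
every point $\lambda\in\h^*$ where $n=\langle\lambda,\alpha_i^\vee\rangle$
is a positive integer,
$\partial_i^{\,n}\,\xi^\lambda(x)=\xi^{s_i\lambda}(x)\,\partial_i^{\,n}$.
\end{fact}

\begin{fact}[\cite{Ho}]\label{fact:K}
Over an algebraically closed field of characteristic zero, the quotient of
$U$ at a regular central character has $K_0\cong K_0(X)$, a free Abelian
group of rank $|W|$.
\end{fact}

\subsection{The Translation Bimodules}

For $\mu\in\Lambda$ put
\[
 P_\mu=\Gamma(X,\oo(\mu)\otimes\Dt),\qquad M_\mu=P_\mu\otimes_{\Ut}F .
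\]
Then $P_\mu$ is a $G$-equivariant $(U,\Ut)$-bimodule. It is finitely
generated on the right, because $\gr P_\mu\subset\Gamma(\gt,\oo(\mu))$.
Restriction to the big cell embeds it in $e_\mu F$, where the left action
is $x\,e_\mu=e_\mu\,\xi^{\lambda+\mu}(x)$. In particular $z\in Z$ acts on
the left as $z(\lambda+\mu)$ acts on the right.

For a finite dimensional $G$-module $V$ we let $U$ act diagonally on the
left of $V\otimes P_\nu$. Choose a basis of $V$ consisting of weight
vectors, of weights $\mu_1,\dots,\mu_m$.

\begin{lem}\label{lem:split}
There is a $G$-equivariant isomorphism of $(U,A)$-bimodules
\[
 \bigoplus_j P_{\nu+\mu_j}\otimes_S\kappa\ \longrightarrow\
 V\otimes P_\nu\otimes_S\kappa .
\]
With respect to the sections $e_{\nu+\mu_j}$ and $e_\nu$ its matrix is
$\tau_\nu K_V$, where $K_V$ is independent of $\nu$ and has entries in
$D(N)\otimes\kappa$. Both $K_V$ and $K_V^{-1}$ have degree zero.
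\end{lem}

\pf The bundle $V\otimes\oo_X$ has an equivariant filtration with one
quotient for each weight $\mu$ of $V$, namely a sum of copies of
$\oo(\mu)$. Tensor it with $\oo(\nu)\otimes\Dt\otimes_S\kappa$. The left
action of $\Omega$ on the quotients is by the distinct central scalars
$c_\mu=|\lambda+\nu+\mu|^2-|\rho|^2$. Hence the projectors
\[
 \pi_\mu=\prod_{\mu'\neq\mu}\frac{\Omega-c_{\mu'}}{c_\mu-c_{\mu'}}
\]
split the filtration equivariantly, and we take global sections.

If $x_a$, $x^a$ are dual bases of $\g$, the matrix of $\Omega$ is
\begin{equation}\label{eq:casimir}
 \Omega|_V+2\sum_a x_a\otimes\xi^{\lambda+\nu}(x^a)
 +|\lambda+\nu|^2-|\rho|^2 .
\end{equation}
So the dependence on $\nu$ is through $\tau_\nu$, and we may take $\nu=0$.
Each $\Omega-c_{\mu'}$ has degree at most one and each $c_\mu-c_{\mu'}$
has degree exactly one, so $\deg\pi_\mu\le0$. Let $u_j$ be a basis of
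$V\otimes\oo(N)$ adapted to the filtration and lifting the $e_{\mu_j}$,
and let $u$ be the matrix with these columns. Then $K_V$ has columns
$\pi_{\mu_j}u_j$, so $u^{-1}K_V$ is unitriangular with entries of degree
at most zero. As $u^{\pm1}$ have degree zero, so do $K_V^{\pm1}$. \endpf

The sections $\pi_\mu(v\otimes1)$ generate the corresponding summand of
$V\otimes\Dt\otimes_S\kappa$. So $P_\mu\ne0$, and $M_\mu=e_\mu F$. In
particular every rational section of $\oo(\mu)$ is an element of $M_\mu$.

The $(U,F)$-bimodules $M_\mu$ are simple, and the action of $Z$ shows that
they are pairwise non-isomorphic. Their endomorphism rings are $\kappa$,
because $\tau_\mu(U)$ and $S$ generate $F$. Let $\cc$ be the category of
bimodules isomorphic to finite direct sums of the $M_\mu$. By Lemma
\ref{lem:split} it is stable under $M\mapsto V\otimes M$.

If $\psi$ is an automorphism of $F$, an additive map $\iota$ of right
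$F$-modules is called \emph{$\psi$-semilinear} when
$\iota(mf)=\iota(m)\psi(f)$.

\begin{lem}\label{lem:weyl}
For $w\in W$ there is a left $U$-linear, $w$-semilinear bijection
$w_\mu:M_\mu\to M_{w\mu}$, unique up to $\kappa^\times$. It commutes with
$G$ and carries $P_\mu\kappa$ onto $P_{w\mu}\kappa$. For $w=s_i$ one may
take
\begin{equation}\label{eq:simple}
 e_\mu f\ \longmapsto\
 e_{s_i\mu}\,\partial_i^{\langle\mu,\alpha_i^\vee\rangle}s_i(f).
\end{equation}
\end{lem}

\pf Uniqueness follows from $\End(M_\mu)=\kappa$. Let $V$ be simple with
extremal weight $\mu$. The map $1\otimes w$ of $V\otimes A$ commutes with
$U$ and $G$. Since $w(|\lambda+\mu|^2)=|\lambda+w\mu|^2$, it carries the
summand $P_\mu\kappa$ onto the summand $P_{w\mu}\kappa$. This gives
$w_\mu$.

For $a\in S$ put
$C^a(d)=\sum_j\binom aj(\ad\partial_i)^j(d)\,\partial_i^{-j}$. For
positive integers $a$ this is conjugation by $\partial_i^{\,a}$. By
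interpolation $C^a$ is an automorphism of
$(D(N)\otimes S)[\partial_i^{-1}]$, and $C^aC^{a'}=C^{a+a'}$. Write
$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and
$n=\langle\mu,\alpha_i^\vee\rangle$. Fact \ref{fact:BGG} and Zariski
density give $C^{\lambda_i}\xi^\lambda(x)=\xi^{s_i\lambda}(x)$. Hence the
substitution $\lambda\mapsto s_i\lambda$ followed by $C^{-\lambda_i}$
fixes $U$, and so it is the action of $s_i$ on $F$. Therefore
\[
 s_i\big(\xi^{\lambda+\mu}(x)\big)
 =C^{-\lambda_i}\xi^{s_i(\lambda+s_i\mu)}(x)
 =C^{-n}\xi^{\lambda+s_i\mu}(x)
 =\partial_i^{-n}\,\xi^{\lambda+s_i\mu}(x)\,\partial_i^{\,n},
\]
which says that \eqref{eq:simple} is $U$-linear. \endpf

\subsection{Divisors}

All modules in this subsection are finitely generated right
$\Ut$-modules. For a torsion module $T$ let $\cyc(T)$ be the divisorial
part of the cycle of $\gr T$ on $Y$, taken for any good filtration. It is
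additive in exact sequences. It vanishes if and only if $T$ has
Gelfand--Kirillov dimension at most $\dim Y-2$, a condition which does not
refer to the filtration of $\Ut$.

If $L$ is torsion free of rank one and $0\ne m\in L$, put
$\dv_L(m)=\cyc(L/m\Ut)$. The rule
\begin{equation}\label{eq:div}
 \dv_L(mf)=\dv_L(m)+\dv\sigma(f)
\end{equation}
holds for $f\in\Ut$ and extends $\dv_L$ to the nonzero elements of
$L\otimes F$. For $L\subset L'$ we have $\dv_{L'}-\dv_L=\cyc(L'/L)$. The
class of $\dv_L(m)$ in $\mathrm{Cl}(Y)$ is $c_1(\gr L)$, and
$c_1(\gr\,\cdot\,)$ is additive on all modules.

From now until the end of Section 3, $\phi$ is an automorphism of $U$
which fixes $Z$ pointwise. It extends to a $\kappa$-linear automorphism of
$F$ commuting with $W$. We write $L_\phi$ for $L$ with the new action
$m*u=m\phi(u)$. Twisting preserves Gelfand--Kirillov dimension.

\begin{lem}\label{lem:vertical}
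If $T$ is killed by a nonzero element of $S$, then $\cyc(T)$ is principal
and equals $\cyc(T_\phi)$.
\end{lem}

\pf We may assume that $T$ is killed by an irreducible $q\in S$. Since
$\Ut$ is free over $S$, the ring $\Ut/q$ embeds in
$U\otimes_Z\mathrm{Frac}(S/q)$. It is thus a Noetherian domain, of
Gelfand--Kirillov dimension $\dim Y-1$. So $T$ has a submodule $(\Ut/q)^r$
whose quotient has dimension at most $\dim Y-2$. As
$(\Ut/q)_\phi\cong\Ut/q$, both cycles equal $r\dv\sigma(q)$. \endpf

\section{Construction of the Leading Term}

Let $\Gb$ be the closure of $\Gad$ in $\mathbb P(\End V_{2\rho})$. This is
the wonderful compactification \cite{DP}. Let
\[
 E=\kb(Y\times\h^*)^W ,
\]
where $W$ acts diagonally. A Lie algebra automorphism of $\g$ which is
semilinear over an automorphism of $\kb$ acts on $U$, $\Gb$ and $E$. This
section proves the following.

\begin{thm}\label{thm:lead}
To each automorphism $\phi$ of $U$ fixing $Z$ one can attach a point
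$b(\phi)\in\Gb(E)$ in such a way that
\begin{enumerate}
\item[(i)] $b(a\phi)=a\,b(\phi)$ for $a\in\Gad(\kb)$, and
$b(\mathrm{id})=1$;
\item[(ii)] $b(\gamma\phi\gamma^{-1})=\gamma(b(\phi))$ for every
semilinear automorphism $\gamma$ of $\g$.
\end{enumerate}
\end{thm}

\subsection{Frames}

In general $\phi$ does not extend to the bimodules $P_\mu$. We ask for
much less.

\begin{defn}
A \textbf{frame} for $\phi$ is a family of $\phi$-semilinear bijections
$\iota_\mu:M_\mu\to M_\mu$, $\mu\in\Lambda$. No compatibility with the
left action of $U$ is required.
\end{defn}

Each $\iota_\mu$ is $\kappa$-linear, and every $M\in\cc$ equals
$\bigoplus_\mu\Hom(M_\mu,M)\otimes_\kappa M_\mu$. So a frame extends
uniquely to $\phi$-semilinear bijections $\iota_M:M\to M$ which commute
with all morphisms of $\cc$.

For a nonzero rational section $p$ of $\oo(\mu)$ define $t(p)\in F^\times$
by $\iota_\mu(p)=p\,\phi(t(p))$, and put $t_\mu=t(e_\mu)$. A frame amounts
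to an arbitrary family $(t_\mu)$. For $f\in\kb(X)^\times$ we have
\begin{equation}\label{eq:t}
 t(pf)=\phi^{-1}(f)^{-1}\,t(p)\,f .
\end{equation}
We call two frames \emph{equivalent}, and write $\iota\equiv\iota'$, if
they give the same symbols $\sigma t(p)$. The Weyl group acts on frames by
\[
 (w\iota)_{w\mu}=w_\mu\,\iota_\mu\,w_\mu^{-1}.
\]
This does not depend on the choice of $w_\mu$, and it respects
equivalence. Finally, a \emph{lattice} in $M_\mu$ is a finitely generated
$\Ut$-submodule $L$ with $L\kappa=P_\mu\kappa$.

\begin{defn}
A frame is \textbf{good} if it satisfies the following axioms.
\begin{enumerate}
\item (multiplicativity) $\sigma t(pq)=\sigma t(p)\,\sigma t(q)$ for all
nonzero rational sections $p$, $q$.
\item (regularity) $\dv_{L_\phi}(\iota_\mu m)=\dv_L(m)$ for all $\mu$, all
lattices $L\subset M_\mu$ and all nonzero $m\in M_\mu$.
\item (symmetry) $w\iota\equiv\iota$ for all $w\in W$.
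\end{enumerate}
\end{defn}

By \eqref{eq:t}, the first axiom says that $\mu\mapsto\sigma(t_\mu)$ is a
homomorphism. By \eqref{eq:div} and Lemma \ref{lem:vertical}, the second
need only be checked for one $m$ and one $L$. So it says that
\begin{equation}\label{eq:delta}
 \dv\sigma(t_\mu)=\delta_\mu,\qquad\text{where}\quad
 \delta_\mu=\dv_L(e_\mu)-\dv_{L_\phi}(e_\mu)
\end{equation}
and $\delta_\mu$ is independent of the lattice $L$.

\subsection{Existence and uniqueness of good frames}\label{sec:exist}

A character $\chi:\Lambda\to\kb^\times$ acts on frames by
$t_\mu\mapsto\chi(\mu)t_\mu$.

\begin{prop}\label{prop:good}
Good frames exist. Up to equivalence, any two differ by a character which
is trivial on $\Lambda_r$.
\end{prop}

The proof rests on three properties of the divisors $\delta_\mu$.

\begin{lem}\label{lem:additive}
$\delta_\mu$ is additive in $\mu$.
\end{lem}

\pf Let $\psi$ be $\phi$ or the identity. For a nonzero rational section
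$p$ of $\oo(\mu)$ put $D(p)=\dv_{(P_\mu)_\psi}(p)$. We show that
$D(e_\mu)$ is additive. Since $D(e_0)=0$, it is enough to prove
\begin{equation}\label{eq:second}
 D(pqr)-D(qr)=D(pr)-D(r)
\end{equation}
for rational sections $p,q,r$ of $\oo(\mu),\oo(\mu'),\oo(\nu)$, with $\mu$
and $\mu'$ dominant. By \eqref{eq:div} the difference of the two sides
depends only on $\mu,\mu',\nu$. So we may take $p$ and $q$ regular, with
common zero scheme $C$ of codimension at least two.

Put $I=P_{\nu+\mu+\mu'}$, $I_1=pP_{\nu+\mu'}$ and $I_2=qP_{\nu+\mu}$.
Tensor the Koszul resolution
\[
 0\to\oo(\nu)\to\oo(\nu+\mu')\oplus\oo(\nu+\mu)\to\oo(\nu+\mu+\mu')
 \to\oo_C(\nu+\mu+\mu')\to0
\]
with $\Dt$ and take cohomology. We find that $I_1\cap I_2=pqP_\nu$, and
that $I/(I_1+I_2)$ is an extension of submodules of
\[
 H^0(X,\oo_C(\nu+\mu+\mu')\otimes\Dt)\quad\text{and}\quad
 H^1(X,\oo(\nu)\otimes\Dt).
\]
The associated graded modules of these are subquotients of
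$H^0(\gt|_C,\oo(\nu+\mu+\mu'))$ and $H^1(\gt,\oo(\nu))$. By Fact
\ref{fact:Y} both are finite $\kb[Y]$-modules supported in codimension at
least two. Hence $I/(I_1+I_2)$ has Gelfand--Kirillov dimension at most
$\dim Y-2$, and so does its twist. It follows that
\[
 \cyc\big((I/I_1)_\psi\big)=\cyc\big((I_2/(I_1\cap I_2))_\psi\big),
\]
which is \eqref{eq:second}. \endpf

\begin{lem}\label{lem:principal}
$\delta_\mu$ is principal.
\end{lem}

\pf By Lemma \ref{lem:split} the $A$-module $P_\mu\kappa$ is projective.
Consider the Hattori--Stallings trace, which takes values in
$A/[A,A]=\kappa$. The trace of $P_\mu\kappa$ is
$\Delta(\lambda+\mu)/\Delta(\lambda)$ (compare \cite{Po}). Indeed, let $V$
be simple with extremal weight $\mu$. For a Zariski dense set of dominant
$\eta$, the idempotent $\pi_\mu\in\End(V)\otimes A$ specializes at
$\lambda=\eta+\rho$ to the projector of $V\otimes V_\eta$ onto
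$V_{\eta+\mu}$. There its Hattori--Stallings trace takes the value
$\dim V_{\eta+\mu}/\dim V_\eta$.

The translates of $\Delta$ span the space of all derivatives of $\Delta$,
which has dimension $|W|$ \cite{St}. By Fact \ref{fact:K} the trace is
therefore injective on $K_0(A\otimes_\kappa\bar\kappa)$. Now $\phi$ acts
trivially on $A/[A,A]$, so $P_\mu\kappa$ and $(P_\mu\kappa)_\phi$ become
stably isomorphic over an extension of $\kappa$ of some finite degree $n$.
Restricting scalars and clearing denominators, we obtain an injection
\[
 P_\mu^{\,n}\oplus\Ut^r\longrightarrow(P_\mu)_\phi^{\,n}\oplus\Ut^r
\]
whose cokernel is killed by a nonzero element of $S$. Taking $c_1$ and
using Lemma \ref{lem:vertical}, we see that $n\delta_\mu$ is principal.
Finally $\mathrm{Cl}(Y)$ is torsion free. \endpf

\begin{lem}\label{lem:even}
If $j\ne i$, then $\delta_{\omega_j}$ has even multiplicity along the
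prime divisor $Y_i\subset Y$ defined by
$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$.
\end{lem}

\pf Put $s=s_i$ and $\mu=\omega_j$, and note that
$\Ut=\Ut^s\oplus\Ut^s\lambda_i$. By Lemma \ref{lem:weyl} the involution
$e_\mu f\mapsto e_\mu s(f)$ preserves $P_\mu\kappa$. It fixes $e_\mu$,
which lies in $P_\mu$. Multiplication by $\lambda_i$ turns anti-invariant
vectors into invariant ones, so some lattice $L$ is generated by finitely
many invariant vectors, $e_\mu$ among them. If $L_0$ is their
$\Ut^s$-span, then $L=L_0\oplus L_0\lambda_i$, and
\[
 L/e_\mu\Ut=(L_0/e_\mu\Ut^s)\otimes_{\Ut^s}\Ut .
\]
The twist by $\phi$ is induced from $\Ut^s$ in the same way. So the
associated graded modules of both are pulled back along the flat double
cover $Y\to Y/s$. This cover is ramified along $Y_i$, and hence both terms
of $\delta_\mu$ have even multiplicity there. \endpf

\noindent\textit{Proof of Proposition \ref{prop:good}.}
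The divisors $\delta_{\omega_i}$ are principal and invariant under
dilation. As the units on $Y$ are constant, they are divisors of
homogeneous rational functions. Take these functions as the symbols of the
$t_{\omega_i}$ and extend multiplicatively. By Lemma \ref{lem:additive}
and \eqref{eq:delta} the resulting frame is multiplicative and regular.
Such frames, up to equivalence, form a principal homogeneous space under
$\Hom(\Lambda,\kb^\times)$.

This space is stable under $W$. Regularity is preserved because $w$
respects the filtration and commutes with $\phi$, while $w_\mu$ takes
lattices to lattices. For multiplicativity, \eqref{eq:simple} shows that
the frame $s_i\iota$ is given by
\begin{equation}\label{eq:tprime}
 t'_{s_i\mu}=\phi^{-1}(\partial_i)^{\langle\mu,\alpha_i^\vee\rangle}\;
 s_i(t_\mu)\;\partial_i^{-\langle\mu,\alpha_i^\vee\rangle},
\end{equation}
and the symbol of the right side is multiplicative in $\mu$.

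So, fixing a multiplicative regular $\iota$, we have
$s_i\iota\equiv c_i\iota$ for characters $c_i$. Let $j\neq i$. Then
\eqref{eq:tprime} gives
$c_i(\omega_j)=s_i(\sigma t_{\omega_j})/\sigma t_{\omega_j}$. By Lemma
\ref{lem:even}, $\sigma t_{\omega_j}$ is an even power of $\lambda_i$
times a function invertible at the generic point of $Y_i$. Since $s_i$
fixes $Y_i$ pointwise, the constant $c_i(\omega_j)$ equals $1$.

For a character $\chi$ we have
$s_i(\chi\iota)\equiv(s_i\chi/\chi)\,c_i\cdot\chi\iota$. The character
$s_i\chi/\chi$ takes the value $\chi(\alpha_i)^{-1}$ at $\omega_i$ and the
value $1$ at the other $\omega_j$. Thus $\chi\iota$ is symmetric if and
only if $\chi(\alpha_i)=c_i(\omega_i)$ for all $i$. This prescribes $\chi$
exactly on $\Lambda_r$, and a solution exists because $\kb^\times$ is
divisible. \endpf

\subsection{Compatibility with tensor products}\label{sec:tensor}

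Fix a good frame. For a finite dimensional $G$-module $V\ne0$ and
$M\in\cc$ we now have two $\phi$-semilinear bijections of $V\otimes M$.
Their ratio
\[
 \Theta_V(M)=(1\otimes\iota_M)^{-1}\circ\iota_{V\otimes M}
\]
is $F$-linear. It is natural in $M$ and commutes with $\End_G(V)$. Let
$\Theta_V(\nu)\in\End(V)\otimes F$ be the matrix of $\Theta_V(M_\nu)$ in
the basis $e_\nu$. Another basis of $M_\nu$ conjugates the entries by an
element of $F^\times$, which does not affect their symbols. By Lemma
\ref{lem:split},
\begin{equation}\label{eq:theta}
 \Theta_V(\nu)=t_\nu^{-1}\;\phi^{-1}(\tau_\nu K_V)\;
 \mathrm{diag}(t_{\nu+\mu_j})\;(\tau_\nu K_V)^{-1}.
\end{equation}

\begin{lem}\label{lem:poly}
There are a unique integer $d_V$ and a unique nonzero polynomial $p_V$ on
$\h^*$, with coefficients in $\End(V)\otimes\kb(Y)$, such that for every
$\nu\in\Lambda$ the matrix $\Theta_V(\nu)$ has degree at most $d_V$ and
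its component of degree $d_V$ is $p_V(\nu)$. They depend only on the
equivalence class of the frame.
\end{lem}

\pf Write $K_V=q^{-1}K'$, where $q\in S$ and $K'$ has entries in
$D(N)\otimes S$. The frame is multiplicative and
$\sigma(\tau_\nu q)=\sigma(q)$. So the product of the first three factors
of \eqref{eq:theta} has, entry by entry, the same symbols as
\[
 q^{-1}\,\phi^{-1}(\tau_\nu K')\,\mathrm{diag}(t_{\mu_j}).
\]
This is a nonzero polynomial in $\nu$ with coefficients in
$\End(V)\otimes F$. Let $d_V$ be the largest degree of its coefficients.
The last factor of \eqref{eq:theta} has degree zero, and its component of
degree zero is invertible and independent of $\nu$. This gives $p_V$, in a
form which involves only the symbols of the $t_{\mu_j}$. Uniqueness holds
because $\Lambda$ is Zariski dense in $\h^*$. \endpf

Let $\ell_V$ be the homogeneous part of $p_V$ of highest degree in $\nu$.
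It is a nonzero matrix of rational functions on $Y\times\h^*$.

\begin{prop}\label{prop:tensor}
$\ell_{V\otimes V'}=\ell_V\otimes\ell_{V'}$.
\end{prop}

\pf From the definition,
\[
 \Theta_{V\otimes V'}(M_\nu)=
 \big(1\otimes\Theta_{V'}(M_\nu)\big)\circ\Theta_V(V'\otimes M_\nu).
\]
Let $\mu_j'$ be the weights of $V'$. By naturality the last factor is the
block diagonal matrix with blocks $\Theta_V(\nu+\mu_j')$, conjugated by
$1\otimes\tau_\nu K_{V'}$. Hence $\Theta_{V\otimes V'}(\nu)$ has degree at
most $d_V+d_{V'}$, and its component of that degree is
\[
 \sum_j p_V(\nu+\mu_j')\otimes p_{V'}(\nu)\,\varpi_j .
\]
Here the $\varpi_j$ are the coordinate projectors conjugated by the degree
zero component of $K_{V'}$. They are independent of $\nu$ and sum to $1$.
The part of highest degree in $\nu$ does not see the shifts by $\mu'_j$,
so it is $\ell_V\otimes\ell_{V'}$, which is nonzero. The uniqueness in
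Lemma \ref{lem:poly} finishes the proof. \endpf

Now take $V=V_{2\rho}$ and define $b(\phi)$ to be the point of
$\mathbb P(\End V)$ given by $\ell_V$.

By Proposition \ref{prop:tensor}, $\ell_V^{\otimes n}=\ell_{V^{\otimes n}}$
commutes with $\End_G(V^{\otimes n})$. By the double commutant theorem it
is a linear combination, over $\kb(Y\times\h^*)$, of the operators
$g^{\otimes n}$ with $g\in G(\kb)$. So every form of degree $n$ on
$\End V$ which vanishes on $G$ vanishes at $\ell_V$. This holds for all
$n$, and therefore $b(\phi)$ lies on $\Gb$.

\subsection{Invariance}

The weights of $V=V_{2\rho}$ lie in $\Lambda_r$. By Proposition
\ref{prop:good} and \eqref{eq:theta}, $b(\phi)$ does not depend on the
good frame.

The map $1\otimes w_\nu:V\otimes M_\nu\to V\otimes M_{w\nu}$ is $U$-linear
and $w$-semilinear. By the uniqueness in Lemma \ref{lem:weyl} it
intertwines $\iota_{V\otimes M_\nu}$ with $(w\iota)_{V\otimes M_{w\nu}}$.
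So for the frame $w\iota$, the matrix of $\Theta_V(M_{w\nu})$ in the basis
$w_\nu(e_\nu)$ is $w(\Theta_V(\nu))$. Since $w\iota\equiv\iota$, we get
$p_V(w\nu)=w(p_V(\nu))$. Thus the entries of $\ell_V$ are $W$-invariant
and $b(\phi)\in\Gb(E)$.

Let $a\in G(\kb)$. It acts $a$-semilinearly on each $M_\mu$, so
$a\circ\iota$ is a frame for $a\phi$. This frame is multiplicative,
because $t(p)$ is replaced by $(a\phi)^{-1}(a(p)/p)\,t(p)$. It is regular,
because $a:(P_\mu)_\phi\to(P_\mu)_{a\phi}$ is an isomorphism of modules.
It is symmetric, because $a$ commutes with the $w_\mu$. The decomposition
of Lemma \ref{lem:split} is equivariant, so the extension of $a\circ\iota$
to $V\otimes M_\nu$ is $(a\otimes a)\circ\iota_{V\otimes M_\nu}$. Hence
$\Theta_V$ is replaced by $(a\otimes1)\Theta_V$. The identity maps form a
good frame for $\phi=\mathrm{id}$, and (i) follows.

The definitions of a good frame and of $\ell_V$ use only $X$, $\Dt$ and
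the equivariant line bundles with their products. The big cell served only
for computation. So (ii) holds by transport of structure, and Theorem
\ref{thm:lead} is proved.

\section{Applying the Construction to Forms of a Lie Algebra}

We return to an arbitrary field $k$ of characteristic zero.

\subsection{Reduction to inner twists}

We first put an isomorphism in the position required by Theorem
\ref{thm:lead}. For later use we allow Abelian factors. For lifting
arguments of the following kind compare \cite{Sc}.

\begin{lem}\label{lem:centre}
Let $\fs,\fs'$ be semisimple and $\fa,\fa'$ Abelian, all finite
dimensional over $\kb$. An isomorphism
$\phi:U(\fs\times\fa)\to U(\fs'\times\fa')$ carries the centre $Z(\fs)$ of
$U(\fs)$ onto $Z(\fs')$. On $Z(\fs)$ it agrees with an isomorphism of Lie
algebras $\fs\to\fs'$.
\end{lem}

\pf Put $B=\h^*\times\fa^*$ and define $B'$ likewise. The map induced by
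$\phi$ on centres identifies $B/W$ with $B'/W'$. It matches the central
characters of the finite dimensional simple modules. These form a Zariski
dense set, on which $\Delta^2$ is the square of the dimension of the
module. So $\phi(\Delta^2)=\Delta'^2$.

The covers $B$ and $B'$ are thus branched along the same divisor, both
with ramification index two. By Abhyankar's lemma and purity of the branch
locus, the normalization of their fibre product is finite \'etale over
each of them. Affine space is simply connected, so any component of this
normalization defines an isomorphism $f:B\to B'$ over $B/W$. It conjugates
$W$ to $W'$.

Now $\Delta'\circ f=\pm\Delta$. By unique factorization each coroot of
$\fs'$ pulls back to a scalar multiple of a coroot of $\fs$. So $f$ covers
a linear map $f_0:\h^*\to\h'^*$, which is invertible by symmetry. This map
matches the regular integral weights, hence the weight lattices, and it
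matches the walls. After composing with an element of $W'$ it matches the
dominant chambers. It then matches the fundamental weights and the simple
reflections, and therefore the simple roots
$\alpha_i=\omega_i-s_i\omega_i$. So $f_0$ comes from an isomorphism
$\fs\to\fs'$, and $\phi$ acts on $Z(\fs)=S^W$ through $f_0$. \endpf

\subsection{Rational points on the boundary}

Let $H$ be an adjoint semisimple group over a field $k'$ of characteristic
zero. The module $V=V_{2\rho}$ is defined over $k'$, and so is the
wonderful compactification $\overline H\subset\mathbb P(\End V)$. For
opposite parabolic subgroups $Q$, $Q^-$, let $e(Q,Q^-)$ be the projector
of $V$ onto $V^{R_uQ}$ along $\mathrm{Lie}(R_uQ^-)V$.

\begin{fact}[\cite{DP}]\label{fact:wonder}
Every geometric point $b$ of $\overline H$ has the form $g\,e(Q,Q^-)$ with
$g\in H$. Here $Q^-$ is the stabilizer of $\ker b$, and $Q$ may be any
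parabolic subgroup opposite to it. Under left multiplication the
stabilizer of the point $e(Q,Q^-)$ is $R_uQ\cdot T$, where $T$ is the
centre of $Q\cap Q^-$.
\end{fact}

The next lemma is essentially a restatement of the isomorphism theorem of
Tits \cite{Tt}.

\begin{lem}\label{lem:boundary}
Let $z$ be a Galois cocycle with values in $H(\overline{k'})$. If some
$b\in\overline H(\overline{k'})$ satisfies $z_\gamma\,\gamma(b)=b$ for all
$\gamma$, then $z$ is a coboundary.
\end{lem}

\pf The kernel of $b$ is Galois stable, so $Q^-$ is defined over $k'$.
Choose an opposite $Q$ over $k'$ and write $b=g\,e(Q,Q^-)$. Then the
cocycle $g^{-1}z_\gamma\gamma(g)$ takes values in $R_uQ\cdot T$. Since $H$
is adjoint, $T$ is a torus whose character group has as basis the simple
roots not belonging to $Q\cap Q^-$. The Galois group permutes this basis,
so $H^1(k',T)=1$ by Hilbert's Theorem 90. Unipotent groups also have
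trivial $H^1$ in characteristic zero, and hence
$H^1(k',R_uQ\cdot T)=1$. \endpf

\subsection{The isomorphism theorem}

\begin{thm}\label{thm:main}
Let $\g$, $\g'$ be semisimple Lie algebras over a field $k$ of
characteristic zero, and let $\phi:U(\g)\to U(\g')$ be an isomorphism of
$k$-algebras. Then there is an isomorphism $\g\to\g'$ of Lie algebras over
$k$ which induces the same map as $\phi$ on the centre of $U(\g)$.
\end{thm}

\pf By Lemma \ref{lem:centre} we may identify $\g'_{\kb}$ with $\g_{\kb}$
so that $\phi$ becomes an automorphism of $U=U(\g_{\kb})$ fixing $Z$. An
element of $\Gamma=\Gal(\kb/k)$ then acts on $\g_{\kb}$ in two ways, as
$\gamma$ through $\g$ and as $\gamma'$ through $\g'$, and
$\phi\gamma=\gamma'\phi$. The two actions agree on $Z$. Hence
$\gamma'=z_\gamma\gamma$ for a cocycle $z$ with values in $\Gad(\kb)$,
where $\Gad$ has the $k$-structure coming from $\g$. We have
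$\gamma\phi\gamma^{-1}=z_\gamma^{-1}\phi$, so Theorem \ref{thm:lead} gives
\[
 z_\gamma\,\gamma(b(\phi))=b(\phi).
\]
Put $E_0=E^\Gamma$, so that $E=E_0\otimes_k\kb$. By Lemma
\ref{lem:boundary} the $\Gad$-torsor defined by $z$ has a point over
$E_0$.

The field $E_0$ is purely transcendental over $k$. Indeed $\kb(Y)$ is a
Galois extension of $k(\g^*)$ with group $W\rtimes\Gamma$, and this group
acts semilinearly on the $\kb(Y)$-span of the linear coordinates of the
second factor $\h^*$. By Galois descent this span has an invariant basis
$y_1,\dots,y_r$, and then $E_0=k(\g^*)(y_1,\dots,y_r)$.

As $k$ is infinite, we can specialize to obtain a $k$-point of the torsor.
So $z_\gamma=a\,\gamma(a)^{-1}$ for some $a\in\Gad(\kb)$, that is,
$\gamma'a=a\gamma$. Then $a$ restricts to an isomorphism $\g\to\g'$ over
$k$. Being inner it fixes $Z$, as $\phi$ does. \endpf

\begin{cor}\label{cor:levi}
If $\fl$, $\fl'$ are finite dimensional Lie algebras over $k$ and
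$U(\fl)\cong U(\fl')$, then their Levi factors $\fs$, $\fs'$ are
isomorphic over $k$.
\end{cor}

\pf The ideal $[\fl,\mathrm{rad}\,\fl]$ acts by zero on every finite
dimensional simple module. The quotient of $\fl$ by it is $\fs\times\fa$
with $\fa$ Abelian, and the finite dimensional simple modules separate the
elements of $U(\fs\times\fa)$ \cite{Di}. So $U(\fs\times\fa)$ is the
quotient of $U(\fl)$ by the common annihilator of these modules, and we
obtain an isomorphism $\phi:U(\fs\times\fa)\to U(\fs'\times\fa')$.

By Lemma \ref{lem:centre}, $\phi(Z(\fs))=Z(\fs')$. So $\phi$ transports
the retraction $Z(\fs)\otimes S(\fa)\to Z(\fs)$ which kills $\fa$ to some
retraction $Z(\fs')\otimes S(\fa')\to Z(\fs')$. Since
\[
 U(\fs'\times\fa')=U(\fs')\otimes_{Z(\fs')}\big(Z(\fs')\otimes S(\fa')\big),
\]
base change along any such retraction gives $U(\fs')$. Hence
$U(\fs)\cong U(\fs')$ over $k$, and Theorem \ref{thm:main} applies. \endpf

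\begin{cor}
If $\g$ is semisimple over $k$ and $\fl$ is any Lie algebra over $k$ with
$U(\fl)\cong U(\g)$, then $\fl\cong\g$.
\end{cor}

\pf Gelfand--Kirillov dimension gives $\dim\fl=\dim\g$, and the Levi
factor of $\fl$ is isomorphic to $\g$. \endpf

\section{Comparison with Linear Automorphisms}

We end by showing that the boundary of $\Gb$ cannot be avoided.

\begin{prop}\label{prop:linear}
In the setting of Theorem \ref{thm:lead}, $b(\phi)$ lies in the open orbit
$\Gad\subset\Gb$ if and only if $\phi\in\Gad(\kb)$.
\end{prop}

\pf One direction is Theorem \ref{thm:lead}(i). Suppose that $\ell_V$ is
invertible, where $V=V_{2\rho}$. Then $p_V(\nu)$ is invertible for a
Zariski dense set of $\nu\in\Lambda$, and for these $\nu$ the matrix
$\Theta_V(\nu)^{-1}$ has degree $-d_V$. By \eqref{eq:casimir} the matrix
$R_\nu=\sum_a x_a\otimes\xi^{\lambda+\nu}(x^a)$ defines an endomorphism of
$V\otimes M_\nu$ in $\cc$, so it commutes with $\iota_{V\otimes M_\nu}$.
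This gives
\[
 \Theta_V(\nu)\,R_\nu\,\Theta_V(\nu)^{-1}
 =t_\nu^{-1}\,\phi^{-1}(R_\nu)\,t_\nu .
\]
As $\g$ acts faithfully on $V$, we conclude that
$\deg\phi^{-1}(\xi^{\lambda+\nu}(x))\le1$ for all $x\in\g$. The expression
$\xi^{\lambda+\nu}(x)$ is affine in $\nu$, so the same bound holds at
$\nu=0$. Thus $\phi^{-1}(\g)\subset\kb\oplus\g$, and $\g=[\g,\g]$ forces
$\phi^{-1}(\g)=\g$. An automorphism of $\g$ which fixes $Z$ is inner.
\endpf

\begin{cor}
Let $\g$ be an anisotropic semisimple Lie algebra over $k$, for example a
compact real one. Then every automorphism of the $k$-algebra $U(\g)$ comes
from an automorphism of $\g$.
\end{cor}

\pf By Theorem \ref{thm:main} we may assume that the automorphism $\phi$
fixes the centre. Then $b(\phi)\in\Gb(E_0)$, so the parabolic subgroup
$Q^-$ of Fact \ref{fact:wonder} is defined over $E_0$. The group $\Gad$
stays anisotropic over this purely transcendental extension. Hence
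$Q^-=\Gad$, the point $b(\phi)$ lies in the open orbit, and Proposition
\ref{prop:linear} applies. \endpf

\end{document}
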